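\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\usepackage[british]{babel}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\gT}{\mathfrak{g}_T^{\star}}
\newcommand{\hT}{\mathfrak{h}_T^{\star}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Triality and spin holonomy algebras]{On triality and the spin holonomy algebras of self-dual $4$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Bernhardt and Nagy, of the spin holonomy algebras of constant self-dual $4$-forms in dimension $8$. It rests on one commutator formula, the simplicity of $\so(8)$ and a comparison of Killing forms. We also correct one entry of the list in their preprint: when the space of fixed spinors has dimension $6$ the algebra is $\su(4,1)$, not $\so(6,2)$.
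\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A differential form $T$ on a Riemannian spin manifold deforms the Levi-Civita connection on spinors into
\begin{equation*}
\nabla^T_X\psi=\nabla_X\psi+(X\hook T)\psi,
\end{equation*}
and the holonomy of $\nabla^T$ decides whether there are parallel spinors. For a constant form on a Euclidean vector space $V$, Agricola and Friedrich \cite{AF} observed that the holonomy algebra is the algebra $\hT$ defined below, and they proved it to be semisimple when $T$ has degree $3$.

\begin{defi}
Let $T$ be a form on $V$ and let $S$ be an irreducible real module over the Clifford algebra $Cl(V)$.
\begin{itemize}
\item[(i)] The elements $X\hook T$, $X\in V$, generate a Lie sub-algebra $\gT$ of $Cl(V)$, called the fix algebra. Its derived algebra $\hT=[\gT,\gT]$ is the holonomy algebra.
\item[(ii)] The space of fixed spinors $Z_T\subseteq S$ is the common kernel of the $X\hook T$.
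\end{itemize}
\end{defi}

Self-dual $4$-forms in dimension $8$ were treated by Bernhardt and Nagy \cite{BN}. Such a form will be called \emph{unipotent} if $T^2=c(1+\nu)$ for some $c>0$, where $\nu$ is the volume form. As in \cite[Theorem 5.1]{BN} the constant is left free, since rescaling $T$ does not change $\gT$. Our purpose is to give a short proof of

\begin{teo}\label{main}
Let $T\neq0$ be a self-dual $4$-form on an oriented $8$-dimensional Euclidean vector space. Then $\gT$ is perfect, that is $\hT=\gT$, and it is isomorphic to
\begin{itemize}
\item[(i)] $\so(8,1)$ if $T$ is unipotent;
\item[(ii)] $\su(4,1)$ if $\dim Z_T=6$;
\item[(iii)] $\so(8,8-\dim Z_T)$ in all other cases.
\end{itemize}
\end{teo}

This is \cite[Theorem 1.3]{BN} with one correction. The algebra in (ii) is given there as $\so(6,2)$, which has dimension $28$, whereas $\gT$ has dimension $24$; Remark \ref{error} locates the discrepancy. The results of \cite{BN} were published in two parts \cite{BN1,BN2}. Our numbered references and the correction concern the preprint, which we have not compared with the text of \cite{BN2}.

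The only earlier proof we know is that of Bernhardt and Nagy, and we share its starting point. We diagonalise $T$ on positive spinors (compare also \cite{DHM}) and consider certain commutators $K_{ij}$ of the generators, which are the case $k=0$ of \cite[(5.4)]{BN}. From there the proof in \cite{BN} uses a Casimir operator to bring in all odd powers of $T$. It then solves infinite systems of equations in the eigenvalues, separately for $Z_T=(0)$ and $Z_T\neq(0)$, and examines the surviving spectra one at a time. Our observation is that the $K_{ij}$ already suffice. Outside case (ii) the algebra they generate projects onto the copy of $\so(8)$ acting on negative spinors. By the classical argument of Goursat's lemma it either contains that copy or is the graph of an isomorphism. An isomorphism preserves Killing forms, and this forces $T$ to be unipotent.

The paper is arranged as follows. Section 2 fixes notation and lists the textbook facts we use; no result of \cite{BN} is assumed. Sections 3, 4 and 5 identify $\gT$ in cases (i), (iii) and (ii) respectively. All the algebras obtained are simple, so perfectness needs no separate argument.

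\section{Preliminaries}
Adjoints are denoted by $A^*$. A linear map defined on a sub-space of a Euclidean space is extended by zero on the orthogonal complement.

\subsection{Spinors and self-dual forms}
The following facts can be found in \cite[Chapter I]{LM}. Let $e_1,\dots,e_8$ be an oriented orthonormal basis of $V$ and $\nu=e_1\cdots e_8$. Clifford multiplication identifies $Cl(V)$ with $\End(S)$, where $S$ is Euclidean of dimension $16$ and each $X$ in $V$ is skew-symmetric with $X^2=-|X|^2$. The symmetric involution $\nu$ anti-commutes with vectors, so these exchange its $8$-dimensional eigenspaces $S^+$ and $S^-$. A $4$-form $T$ is symmetric and trace free, commutes with $\nu$, and has Hodge dual $\nu T$. Moreover
\begin{equation}\label{gen}
P_X:=-2X\hook T=XT-TX=XT+(XT)^*.
\end{equation}

From now on $T$ is self-dual and non-zero. Then $\nu T=T$, so $T$ vanishes on $S^-$. After rescaling $T$ we can choose an orthonormal basis $x_1,\dots,x_8$ of $S^+$ with $Tx_i=\lambda_ix_i$ and
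\begin{equation}\label{norm}
\lambda_1^2\ge\dots\ge\lambda_8^2,\qquad \sum_i\lambda_i=0,\qquad\sum_i\lambda_i^2=2.
\end{equation}
Let $W\subseteq S^+$ be the image of $T$ and $r=\dim W$. Since the trace vanishes, $r\ge2$.

\subsection{Triality}
Define $\gamma_i:V\to S^-$ by $\gamma_iX=Xx_i$. Polarising $\langle Xx_i,Xx_j\rangle=\delta_{ij}|X|^2$ gives
\begin{equation*}
\gamma_i^*\gamma_j+\gamma_j^*\gamma_i=2\delta_{ij}.
\end{equation*}
As $\dim V=\dim S^-$, each $\gamma_i$ is a bijective isometry. Multiplying by $\gamma_i$ on the left and $\gamma_i^*$ on the right we get $\gamma_j\gamma_i^*+\gamma_i\gamma_j^*=2\delta_{ij}$ as well. Hence the operators $\Gamma_i=\gamma_i+\gamma_i^*$ are pairwise anti-commuting symmetric involutions of $V\oplus S^-$. This well-known form of triality is the only one we need. Note that $\Gamma_i\Gamma_j$ equals $\gamma_i^*\gamma_j$ on $V$ and $\gamma_i\gamma_j^*$ on $S^-$. For $i\neq j$ put
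\begin{equation*}
E_{ij}=\langle x_j,\cdot\rangle x_i-\langle x_i,\cdot\rangle x_j\in\so(S^+),\qquad F_{ij}=\tfrac12\gamma_i\gamma_j^*=-F_{ji}\in\so(S^-).
\end{equation*}

\begin{lema}\label{trial}
Let $i\neq j$. The following hold:
\begin{itemize}
\item[(i)] $\Tr E_{ij}^2=\Tr F_{ij}^2=-2$, and $[F_{ij},F_{jk}]=F_{ik}$ for $k\neq i,j$;
\item[(ii)] if $\{k,l\}\neq\{i,j\}$ then $\Gamma_l\Gamma_k\Gamma_i\Gamma_j$ has zero trace on $V$ and on $S^-$;
\item[(iii)] the $F_{ij}$ with $i<j$ form a basis of $\so(S^-)$.
\end{itemize}
\end{lema}

\begin{proof}
(i) The claim on $E_{ij}$ is clear, and the others follow from $(\Gamma_i\Gamma_j)^2=-1$ and $[\Gamma_i\Gamma_j,\Gamma_j\Gamma_k]=2\Gamma_i\Gamma_k$.\\
(ii) Pick $p$ in $\{i,j\}\setminus\{k,l\}$ and $q$ outside $\{i,j,k,l\}$. The invertible operator $\Gamma_p\Gamma_q$ preserves $V$ and $S^-$ and anti-commutes with $\Gamma_l\Gamma_k\Gamma_i\Gamma_j$.\\
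(iii) By (i) and (ii) these $28$ elements are non-zero and mutually orthogonal.
\end{proof}

In this notation the generators \eqref{gen} act by
\begin{equation}\label{action}
P_Xx_k=\lambda_k\gamma_kX,\qquad P_X\psi=\sum_k\lambda_k\langle\gamma_k^*\psi,X\rangle x_k\quad(\psi\in S^-).
\end{equation}
They exchange $S^+$ and $S^-$. Their common kernel in $S^-$ is zero because $\lambda_1\gamma_1^*$ is injective, and on $S^+$ we have $P_X=XT$. Therefore $Z_T=S^+\cap\ker T$ and
\begin{equation*}
r=8-\dim Z_T.
\end{equation*}

\subsection{Some simple Lie algebras}\label{simple}
We shall use that $\so(8)$, $\so(8,r)$ and $\su(4,1)$ are simple, and that the Killing form of $\so(8)$ is $6\Tr(AB)$, see \cite{He}. If $\mathfrak{l}=\mathfrak{l}_0\oplus\pp$ is a Cartan decomposition of a non-compact simple Lie algebra, then $[\pp,\pp]\oplus\pp$ is a non-zero ideal, so $\pp$ generates $\mathfrak{l}$. For the standard Cartan decompositions this says that the operators $A+A^*$ generate
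\begin{itemize}
\item[(a)] $\so(8,r)$, when $A$ runs through $\Hom_{\mathbb{R}}(\mathbb{R}^r,\mathbb{R}^8)$;
\item[(b)] $\su(4,1)$, when $A$ runs through $\Hom_{\mathbb{C}}(\mathbb{C},\mathbb{C}^4)$.
\end{itemize}

\section{Unipotent forms}

\begin{pro}\label{uni}
If $T$ is unipotent then $\gT\cong\so(8,1)$.
\end{pro}

\begin{proof}
By \eqref{norm} all the $\lambda_i$ are $\pm\frac12$. Let $U$ be the symmetric involution equal to $2T$ on $S^+$ and to $1$ on $S^-$. Then $U(XT)U=\frac14X(1+\nu)$, whence $UP_XU=\frac12X\nu$. So $\gT$ is conjugate to the Lie algebra generated by the elements $c_a=\frac12e_a\nu$. These anti-commute and square to $\frac14$, which gives
\begin{equation*}
[[c_a,c_b],c_d]=\delta_{bd}c_a-\delta_{ad}c_b.
\end{equation*}
The $36$ elements $c_a$ and $[c_a,c_b]=-\frac12e_ae_b$, $a<b$, are linearly independent, and by the Jacobi identity this relation determines all their brackets. The eight standard boosts of $\so(8,1)$ satisfy the same relation and, with their commutators, form a basis of $\so(8,1)$.
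\end{proof}

\section{The generic case}

\subsection{A commutator formula}
The next Lemma holds for every $T$ normalised as in \eqref{norm}.

\begin{lema}\label{comm}
For $i\neq j$ the algebra $\gT$ contains
\begin{equation*}
K_{ij}=2\lambda_i\lambda_jE_{ij}+(1-\lambda_i^2-\lambda_j^2)F_{ij}.
\end{equation*}
\end{lema}

\begin{proof}
The endomorphism $J=\gamma_i^*\gamma_j$ of $V$ is skew-symmetric, so
\begin{equation*}
K=\sum_aP_{Je_a}P_{e_a}=\frac12\sum_a[P_{Je_a},P_{e_a}]
\end{equation*}
belongs to $\gT$. It preserves $S^+$ and $S^-$. Since the $P_X$ are symmetric, \eqref{action} gives
\begin{equation*}
\langle Kx_l,x_k\rangle=\lambda_k\lambda_l\sum_a\langle\gamma_le_a,\gamma_kJe_a\rangle=\lambda_k\lambda_l\Tr(\gamma_l^*\gamma_k\gamma_i^*\gamma_j).
\end{equation*}
The trace is $8$ for $(k,l)=(i,j)$ and $-8$ for $(k,l)=(j,i)$, and otherwise it vanishes by Lemma \ref{trial}, (ii). Thus $K=8\lambda_i\lambda_jE_{ij}$ on $S^+$. For $\psi$ in $S^-$, \eqref{action} gives
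\begin{equation*}
K\psi=\sum_{k,a}\lambda_k^2\langle\gamma_k^*\psi,e_a\rangle\gamma_kJe_a=\sum_k\lambda_k^2\,\Gamma_k\Gamma_i\Gamma_j\Gamma_k\psi=(2-2\lambda_i^2-2\lambda_j^2)\Gamma_i\Gamma_j\psi,
\end{equation*}
because $\Gamma_k$ anti-commutes with $\Gamma_i\Gamma_j$ for $k=i,j$ and commutes with it otherwise. Hence $K=4K_{ij}$.
\end{proof}

\subsection{Rotations of the negative spinors}

\begin{pro}\label{key}
If $r\ge3$ and $T$ is not unipotent then $\so(S^-)\subseteq\gT$.
\end{pro}

\begin{proof}
Let $\kk\subseteq\gT$ be the Lie algebra generated by the $K_{ij}$. It lies in $\so(W)\oplus\so(S^-)$, and we denote by $\pi_+$ and $\pi_-$ its projections to the two summands.

We first show that $\pi_-$ is onto. Its image contains $F_{ij}$ whenever $\lambda_i^2+\lambda_j^2\neq1$. For $2\le i\le7$ we have
\begin{equation*}
2(\lambda_i^2+\lambda_8^2)\le\lambda_1^2+\lambda_2^2+\lambda_7^2+\lambda_8^2\le2-\lambda_3^2<2,
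\end{equation*}
so the image contains $F_{28},\dots,F_{78}$. It also contains some $F_{1j}$. Otherwise $\lambda_j^2=1-\lambda_1^2$ for all $j\ge2$, so that $\lambda_1^2=\frac56$ and $\lambda_j^2=\frac16$ by \eqref{norm}, and $\sum\lambda_i=0$ would make $\sqrt5$ an integer. By Lemma \ref{trial}, (i) and (iii), these seven elements generate $\so(S^-)$.

It follows that $\ker\pi_+=\kk\cap\so(S^-)$ is an ideal of the simple algebra $\so(S^-)$, and it is enough to show that it is not zero. Suppose it is. Then
\begin{equation*}
28=\dim\so(S^-)\le\dim\kk\le\dim\so(W)\le28,
\end{equation*}
so $r=8$ and both $\pi_\pm$ are isomorphisms. Computing the Killing form of $\kk$ through each of them gives $\Tr(\pi_+K_{ij})^2=\Tr(\pi_-K_{ij})^2$. By Lemma \ref{trial}, (i) this means $1-\lambda_i^2-\lambda_j^2=\pm2|\lambda_i\lambda_j|$, that is
\begin{equation*}
\bigl(|\lambda_i|\pm|\lambda_j|\bigr)^2=1\qquad(i\neq j),
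\end{equation*}
with a sign depending on the pair. As $r=8$, \eqref{norm} gives $0<|\lambda_i|<1$ for $i\ge2$, so the sign is $+$ whenever $2\le i<j$. Hence $|\lambda_2|=\dots=|\lambda_8|=\frac12$, and then $\lambda_1^2=2-\frac74=\frac14$. Thus $T^2=\frac18(1+\nu)$, which was excluded.
\end{proof}

\subsection{The whole fix algebra}

\begin{teo}\label{generic}
If $r\ge3$ and $T$ is not unipotent then $\gT\cong\so(8,r)$.
\end{teo}

\begin{proof}
Consider the vector space $M=\{A\in\Hom(W,S^-):A+A^*\in\gT\}$. For $B$ in $\so(S^-)$ we have
\begin{equation*}
[B,A+A^*]=BA+(BA)^*.
\end{equation*}
By Proposition \ref{key}, $M$ is therefore stable under left multiplication by the associative algebra generated by $\so(S^-)$. That algebra is $\End(S^-)$, since matrix units satisfy $(\varepsilon_{ab}-\varepsilon_{ba})(\varepsilon_{bc}-\varepsilon_{cb})=\varepsilon_{ac}$ for distinct $a,b,c$, and $\varepsilon_{ac}\varepsilon_{ca}=\varepsilon_{aa}$. Now $M$ contains the map $XT:W\to S^-$, which is injective for $X\neq0$. Every linear map $W\to S^-$ factors through it, so $M=\Hom(W,S^-)$.

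Thus $\gT$ contains all the operators $A+A^*$ with $A$ in $\Hom(W,S^-)$, and by \eqref{gen} its generators are among them. We conclude by (a) of Section \ref{simple}.
\end{proof}

\section{The case of a $6$-dimensional space of fixed spinors}

\begin{teo}\label{six}
If $r=2$ then $\gT\cong\su(4,1)$.
\end{teo}

\begin{proof}
By \eqref{norm} we may assume that $\lambda_1=1$ and $\lambda_2=-1$. Define an orthogonal complex structure $I$ on $W\oplus S^-$ by $Ix_1=x_2$, $Ix_2=-x_1$ and $I=-\gamma_2\gamma_1^*$ on $S^-$. Then $W\cong\mathbb{C}$ and $S^-\cong\mathbb{C}^4$ as Hermitian spaces. The map $A=XT:W\to S^-$ satisfies
\begin{equation*}
Ax_1=\gamma_1X,\qquad AIx_1=-\gamma_2X=IAx_1.
\end{equation*}
So $A$ is complex linear, and since $\gamma_1$ is onto every complex linear map $W\to S^-$ arises in this way. The real adjoint of such a map is its Hermitian adjoint. The claim follows from \eqref{gen} and (b) of Section \ref{simple}.
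\end{proof}

Since $r=8-\dim Z_T\ge2$, Proposition \ref{uni} and Theorems \ref{generic} and \ref{six} cover all cases. In each of them $\gT$ is simple, hence perfect, and Theorem \ref{main} is proved.

\begin{rema}\label{error}
(i) Both exceptional cases occur. Indeed, self-dual $4$-forms inject into the trace free symmetric endomorphisms of $S^+$ and both spaces have dimension $35$, so every spectrum as in \eqref{norm} is realised.\\
(ii) In the proof of \cite[Theorem 6.1]{BN} the fix algebra for $r=2$ is written as the direct sum of a $16$-dimensional even part and the two spaces $Q_T^1=\{X\hook T:X\in V\}$ and $Q_T^2=\{X\hook(T\alpha_{12}):X\in V\}$. Here $\alpha_{12}$ is a $2$-form acting on $S^+$ as a non-zero multiple of $E_{12}$. But $XTE_{12}=-XTI$ on $W$, and composition with $I$ permutes the complex linear maps $W\to S^-$. Hence $Q_T^2=Q_T^1$, the sum is not direct, and its dimension is $16+8=24=\dim\su(4,1)$.
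\end{rema}

\begin{thebibliography}{9}
\bibitem{AF} I. Agricola, Th. Friedrich, \emph{On the holonomy of connections with skew-symmetric torsion}, Math. Ann. \textbf{328} (2004), 711--748.
\bibitem{BN} N. Bernhardt, P.-A. Nagy, \emph{On algebraic torsion forms and their spin holonomy algebras}, preprint (2006), arXiv:math/0608509.
\bibitem{BN1} N. Bernhardt, P.-A. Nagy, \emph{On algebraic torsion forms and their spin holonomy algebras}, J. Lie Theory \textbf{17} (2007), 357--377.
\bibitem{BN2} N. Bernhardt, P.-A. Nagy, \emph{Spin holonomy algebras of self-dual $4$-forms in $\mathbb{R}^8$}, J. Lie Theory \textbf{17} (2007), 829--856.
\bibitem{DHM} J. Dadok, R. Harvey, F. Morgan, \emph{Calibrations on $\mathbb{R}^8$}, Trans. Amer. Math. Soc. \textbf{307} (1988), 1--40.
\bibitem{He} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.
\bibitem{LM} H. B. Lawson, M.-L. Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.
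\end{thebibliography}

\end{document}
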